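# A short proof that a centred random walk in a convex cone has a one-point Martin boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duraj, Raschel, Tarrago and Wachtel proved that the Martin boundary of a centred lattice walk killed outside a convex cone is a single point. We give a short proof under slightly weaker hypotheses. It yields one formula for the Green function, valid uniformly up to the boundary of the cone. The key step is an elementary recursion that bounds survival probabilities by the harmonic function, uniformly in the starting point.

## 1. Introduction

### Setting

Let $K\ne\mathbb R^d$ be a nonempty open convex cone, and call $\delta(z)=\operatorname{dist}(z,K^c)$ the *depth* of $z$. Let $u$ be the positive solution of $\Delta u=0$ in $K$ that vanishes on $\partial K$. It is homogeneous of some degree $p\ge1$, the *exponent* of $K$.

For a unit vector $\sigma\in\partial K$, let $q_\sigma$ be the exponent of the tangent cone $K_\sigma=\{w:\sigma+tw\in K\text{ for some }t>0\}$, and put $q=\sup_\sigma q_\sigma$. We say that $K$ is $C^2$ if $\partial K\setminus\{0\}$ is $C^2$.

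Let $S_n$ be a strongly aperiodic random walk on a lattice $\Lambda$, with $S_0=0$. Its step $X$ has law $\mu$, mean zero and identity covariance. Put
$$\tau_z=\inf\{n\ge1:z+S_n\notin K\},\qquad g_n(x,y)=\mathbf P(x+S_n=y,\ \tau_x>n),\qquad G=\sum_{n\ge0}g_n .$$
The letters $x,y$ always denote points of $K\cap\Lambda$. A function $h$ is *harmonic* if $h(z)=\mathbf E[h(z+S_1);\tau_z>1]$. A prime refers to the reversed walk $S'=-S$, so $g_n(x,y)=g'_n(y,x)$.

Denisov and Wachtel [DW15, DW19] constructed the harmonic function
$$V(z)=\lim_{n\to\infty}\mathbf E[u(z+S_n);\tau_z>n]$$
under the following condition, which we assume throughout.

**(M0)** $\mathbf E|X|^\alpha<\infty$ for some $\alpha>2$ with $\alpha\ge p$.

The irreducibility hypothesis of [DRTW] is:

**(H5)** There is $R_0$ such that every $y$ with $|y|\ge R_0$ is the endpoint of a path of positive probability that starts in $y+K$ and stays in $K\cap B(y,R_0)$.

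### Previous results

Duraj, Raschel, Tarrago and Wachtel [DRTW, Theorem 4] proved that the Martin boundary is the single point $V$, assuming (H5) and one of the following.

- **(M1)** $\mathbf E|X|^r<\infty$ for some $r>p+q+d-2+(2-p)^+$, with equality allowed if $K$ is $C^2$, and some moment of order greater than $2$ is finite.
- **(M2)** $K$ is $C^2$ and $\mu(v)=o(|v|^{-d-\max(p,2)})$.

Condition (M1) implies (M0). The case (M2) comes from [DuW], where (M0) is a standing assumption, and [DRTW] uses (M0) when it applies [DW15]. Some such assumption is needed for the statement to make sense: if $p>2$ and $\mu(v)\asymp|v|^{-d-p}/\log|v|$, then the bound in (M2) holds but $V\equiv\infty$.

Uniqueness of the positive harmonic function has other proofs for elliptic walks with bounded steps [BMS, MS], and when the exit time has infinite mean [IR]. We know of no other proof of the general theorem.

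### The result

**Theorem.** *Let $d\ge2$. Assume (H5) and one of the following:*

*(i) $\mathbf E|X|^r<\infty$ for some $r>p+q+d-2$;*

*(ii) $K$ is $C^2$, and either $\mathbf E|X|^{p+d-1}<\infty$ or*
$$\mu(v)\le C|v|^{-d-\max(p,2)}.\tag{L}$$

*Then there is $c_1>0$ such that, for every $x$,*
$$\lim_{|y|\to\infty}\frac{|y|^{2p+d-2}\,G(x,y)}{V'(y)}=c_1V(x).\tag{$*$}$$
*Hence $G(x,y)/G(x_0,y)\to V(x)/V(x_0)$ whenever $V(x_0)>0$, so the Martin boundary is a single point. Every nonnegative harmonic function on $K\cap\Lambda$ is a multiple of $V$. For $d=1$ the same conclusions hold under (M0) alone.*

### What is new

The main contribution is the proof. In addition to the theorems of Denisov and Wachtel, the proof in [DRTW] uses:

- a coupling with Brownian motion, heat kernel estimates, and the local limit theorem of [RT];
- invariance principles for conditioned walks, and estimates for the free Green function;
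- a separate half-space theorem, proved by exponential tilting.

We use only the theorems of Denisov and Wachtel and three textbook inequalities. We compare the contributions to $G(x,y)$ directly with $V'(y)$, so one argument covers interior points, smooth boundary points and corners. The shape of $\partial K$ enters only when we discard paths that contain a very long step.

The statement also improves. The term $(2-p)^+$ disappears, and $o$ becomes $O$ in (M2). The product formula $(*)$ up to the boundary appears in [DRTW] only for half-spaces. Section 7 relates it to the other asymptotic formulas of that paper.

Some ideas are borrowed. Splitting $G$ at time $\eta|y|^2$ and approximating $K_\sigma$ from inside come from [DuW, DRTW], and the use of time reversal from [DW15]. Bounds like Lemma 1(a) were obtained with supermartingales for bounded steps [Va] and for sufficiently smooth cones [DW24]. Our recursion is in the spirit of good-$\lambda$ inequalities and of the Bass–Burdzy box argument.

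## 2. Inputs

Constants $c,C>0$ may depend on $K$, $\mu$ and the fixed point $x$, but never on $y,z,n,t$. Put
$$T_t=\inf\{n:|S_n|>t\},\qquad s_n(z)=\mathbf P(\tau_z>n),\qquad \pi_t(z)=\mathbf P(T_t<\tau_z),\qquad W=1+V.$$

The following results hold for every convex cone under (M0), for both $S$ and $S'$. See [DW15, Theorems 1 and 5], and the main theorem of [DW19] with its first proof and its corollaries.

**(D1)** $V$ is harmonic on $K$ and $V(z)\le C(1+|z|^p)$. For some $\rho_0>0$, we have $V(z)\sim u(z)$ as $|z|\to\infty$ with $\delta(z)\ge|z|^{1-\rho_0}$.

**(D2)** For fixed $z\in K$, $\ n^{p/2}s_n(z)\to\varkappa V(z)$, where $\varkappa>0$.

**(D3)** There is $c_0>0$ such that, for fixed $x$ and uniformly in $y$,
$$n^{p+d/2}g_n(x,y)=c_0V(x)u(y)e^{-|y|^2/2n}+o(n^{p/2}).$$

The error in (D3) can swamp the main term when $\delta(y)\ll\sqrt n$ or $n\ll|y|^2$. These two regimes are the difficulty of the theorem.

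We also use three classical inequalities:

**(C1)** $\sup_v\mathbf P(S_n=v)\le C(n+1)^{-d/2}$.

**(C2)** $\mathbf P(T_t\le n)\le dn/t^2$ (Kolmogorov's inequality).

**(C3)** $s_n(z)\le C(1+\delta(z))(n+1)^{-1/2}$.

The last is the gambler's ruin estimate for the supporting half-space nearest to $z$. Its constant is uniform over the one-dimensional projections of $X$; see [LL, Theorem 5.1.7].

**First consequences.** Convexity gives $K+K\subset K$ and $\delta(z+w)\ge\delta(z)+\delta(w)$ for $z,w\in K$. Thus $\tau_{z+w}\ge\tau_z$, and (D2) shows that $V$ is *monotone*: $V(z+w)\ge V(z)$. It follows that, for some $t_0\ge1$,
$$V(z)\ge c\,\delta(z)^p\ \text{ if }\delta(z)\ge t_0,\qquad\qquad V(z)=u(z)+o(|z|^p)\ \text{ as }|z|\to\infty.\tag{1}$$

Indeed, fix a unit vector $e\in K$. The first claim follows from $V(z)\ge V(\frac12\delta(z)e)$ and (D1). The second follows from (D1) where $\delta(z)\ge\varepsilon|z|$. Elsewhere $V(z)\le V(z+\varepsilon|z|e)\sim u(z+\varepsilon|z|e)$. Both this value and $u(z)$ are small multiples of $|z|^p$ when $\varepsilon$ is small, since $u$ vanishes continuously on $\partial K$.

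By (1) and the maximal inequality for the martingale $V(z+S_n)\mathbf 1_{\tau_z>n}$,
$$\mathbf P\big(\delta(z+S_n)\ge t\text{ for some }n<\tau_z\big)\le CV(z)\,t^{-p}\qquad(t\ge t_0).\tag{2}$$

## 3. Uniform survival bounds

A surviving walk is either deep in the cone, which (2) controls, or near the boundary, where it is likely to die soon. This gives a contraction from each scale to the next.

**Lemma 1.** *For all $z\in K$, $n\ge1$ and $t\ge1$:*

*(a) $s_n(z)\le CW(z)\,n^{-p/2}$;*

*(b) $\sum_{0\le j\le t^2}s_j(z)\le C_\beta W(z)\,t^{\beta-p}$ whenever $\beta>2$ and $\beta\ge p$;*

*(c) $\pi_t(z)\le CW(z)\,t^{-p}$.*

*Proof.* Let $\eta=3^{-p-1}$. There is $\varepsilon\in(0,1)$ such that
$$\mathbf P(\tau_w>t^2)\le\eta\quad\text{and}\quad\pi_t(w)\le\eta\qquad\text{if }w\in K,\ \ \delta(w)<\varepsilon t,\ \ \varepsilon t\ge t_0.\tag{3}$$
Indeed, with $k=\lfloor\varepsilon t^2\rfloor$, both probabilities are at most $s_k(w)+\mathbf P(T_t\le k)$. By (C3) and (C2), this is at most $C\sqrt\varepsilon+d\varepsilon$.

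(a) Apply the Markov property at time $n$. Use (2) if the depth at that time is at least $\varepsilon\sqrt n$, and (3) otherwise. For $n\ge(t_0/\varepsilon)^2$ this gives
$$s_{2n}(z)\le CV(z)n^{-p/2}+\eta\,s_n(z).$$
So $a_i=2^{ip/2}s_{2^i}(z)$ satisfies $a_{i+1}\le CV(z)+a_i/3$ for $i\ge i_0$, where $i_0$ does not depend on $z$. Since $a_i\le C$ for $i\le i_0$, we get $a_i\le CW(z)$ for all $i$. As $s_n$ decreases in $n$, (a) follows.

(b) Use (a) and the bound $j^{-p/2}\le t^{\beta-p}j^{-\beta/2}$ for $1\le j\le t^2$.

(c) By (a) and (b), the probability that $\tau_z>t^2$, or that one of the first $\tau_z$ steps is longer than $t$, is at most
$$\mathbf P(\tau_z>t^2)+\mathbf P(|X|>t)\sum_{j\le t^2}s_j(z)\le CW(z)t^{-p}.$$
If neither happens and $T_{3t}<\tau_z$, then $|S_{T_t}|\le2t$. So after time $T_t$ the walk moves a further distance greater than $t$ before it dies. The Markov property at $T_t$, with (2) and (3), gives
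$$\pi_{3t}(z)\le CW(z)t^{-p}+\eta\,\pi_t(z)\qquad(t\ge t_0/\varepsilon).$$
Iterate as in (a), now with $a_i=3^{ip}\pi_{3^i}(z)$. ∎

**Lemma 2.** *For $z\in K$ and $1\le m\le t^2$,*
$$\mathbf E\big[|S_m|^p;\ |S_m|>3t,\ \tau_z>m\big]\le CW(z)\Big(\frac m{t^2}+\mathbf E\big[|X|^\alpha;|X|>t\big]\Big).$$

*Proof.* Let $\ell\ge t$. If $|S_m|>3\ell$, then either one of the first $m$ steps is longer than $\ell$, or the walk moves more than $\ell$ between times $T_\ell$ and $m$. By Lemma 1(b), Lemma 1(c) and (C2),
$$\mathbf P(|S_m|>3\ell,\ \tau_z>m)\le CW(z)\big(t^{\alpha-p}\,\mathbf P(|X|>\ell)+m\,\ell^{-p-2}\big).$$
Multiply by $(6\ell)^p$ and sum over $\ell=t,2t,4t,\dots$. To finish, note that
$$t^{\alpha-p}\sum_\ell\ell^p\mathbf 1_{|X|>\ell}\le2|X|^\alpha\mathbf 1_{|X|>t}.\qquad∎$$

## 4. The main term

Running the walk backwards from $y$ for a short time extends (D3) up to the boundary. This also gives the two improvements asked for in [RT, §2]: the moment condition is (M0), and the factor depending on $y$ is $V'(y)$.

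**Proposition 3.** *Fix $x$ and $A>0$. As $n\to\infty$, uniformly in $|y|\le A\sqrt n$,*
$$n^{p+d/2}g_n(x,y)=c_0V(x)V'(y)e^{-|y|^2/2n}+o(W'(y)).$$

*Proof.* By (1), we may replace $u$ by $V'$ in (D3). So there are positive numbers $\varepsilon_n\to0$ such that, for all $z\in K\cap\Lambda$ and $n/2\le k\le n$,
$$\big|k^{p+d/2}g_k(x,z)-c_0V(x)V'(z)e^{-|z|^2/2k}\big|\le\varepsilon_nn^{p/2}.$$
Put $m=\lceil\varepsilon_n^{1/p}n\rceil=o(n)$, $k=n-m$ and $Y=y+S'_m$. Reversing the last $m$ steps gives
$$g_n(x,y)=\mathbf E[g_k(x,Y);\ \tau'_y>m].$$
By Lemma 1(a), $\varepsilon_nn^{p/2}s'_m(y)\le C\varepsilon_n^{1/2}W'(y)$. Hence
$$k^{p+d/2}g_n(x,y)=c_0V(x)\,\mathbf E\big[V'(Y)e^{-|Y|^2/2k};\ \tau'_y>m\big]+o(W'(y)).$$

Now $\mathbf E[V'(Y);\tau'_y>m]=V'(y)$ and $k\sim n$. So it remains to replace $Y$ by $y$ in the exponential. Fix $b>0$.

On the event $|S'_m|\le3b\sqrt k$ the exponential changes by at most $3b$, which costs at most $3bV'(y)$. On the complement, $V'(Y)\le C_{A,b}|S'_m|^p$ by (D1). The cost there is $o(W'(y))$, by Lemma 2 with $t=b\sqrt k$. Let $b\to0$. ∎

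From now on $x$ is fixed and $R=|y|\to\infty$. Put
$$N(y)=W'(y)R^{2-d-2p},\qquad \gamma=\frac1{16d},\qquad c_1=c_0\int_0^\infty t^{-p-d/2}e^{-1/(2t)}\,dt.$$
The *weight* of a path is the product of the probabilities of its steps. Call a step *long* if it is longer than $\gamma R$. Let $J(y)$ be the total weight of the paths in $K$ from $x$ to $y$ that have at most $R^2$ steps, at least one of them long.

**Proposition 4.** $\ G(x,y)=c_1V(x)V'(y)R^{2-d-2p}+o(N(y))+O(J(y))$.

*Proof.* Fix $\eta\in(0,1)$. Summing Proposition 3 over $n$ gives
$$\sum_{n\ge\eta R^2}g_n(x,y)=c_0V(x)V'(y)R^{2-d-2p}\int_\eta^\infty t^{-p-d/2}e^{-1/(2t)}\,dt+o(N(y)).$$
We show that the paths with fewer than $\eta R^2$ steps, none of them long, have total weight at most $C\eta N(y)$, with $C$ independent of $\eta$. Letting $\eta\to0$ then finishes the proof.

First we claim that, for $|v|\ge R/4$ and $1\le n\le R^2$,
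$$\mathbf P(S_n=v,\text{ no long step})\le CR^{-d}.\tag{4}$$
One of the two halves of such a walk has displacement at least $R/8=2d\gamma R$. As in the Hoffmann-Jørgensen inequality, cut that half each time it has moved more than $\gamma R$ since the previous cut. Each complete piece moves at most $2\gamma R$, and the remainder at most $\gamma R$. So there are at least $d$ complete pieces.

By (C2) and the strong Markov property, this has probability at most $C(n/R^2)^d$. By (C1), the other half has the required displacement with probability at most $Cn^{-d/2}$. The product is at most $CR^{-d}$, which proves (4).

Now take a path in $K$ from $x$ to $y$ with no long step. Cut it at its first point farther than $R/4$ from $x$, and at its last point farther than $R/4$ from $y$. These points lie within $5R/16$ of $x$ and of $y$ respectively. So for $R\ge8|x|$ they occur in this order and are at least $R/4$ apart.

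The possible initial pieces have total weight at most $\pi_{R/4}(x)$. The possible final pieces, read backwards, have total weight at most $\pi'_{R/4}(y)$. Applying (4) to the middle piece, and then Lemma 1(c), bounds the total weight by
$$\pi_{R/4}(x)\cdot\eta R^2\cdot CR^{-d}\cdot\pi'_{R/4}(y)\le C\eta N(y).\qquad∎$$

So far we have used only (M0). The remaining hypotheses serve to show that $J=o(N)$ and $W'=O(V')$.

## 5. Paths with a long step

**Lemma 5.** *(a) If $d\ge2$, and either $\mathbf E|X|^{p+d-1}<\infty$ or (L) holds, then $J(y)=o\big((1+\delta(y))R^{1-p-d}\big)$.*

*(b) If $d\ge3$ and $\mathbf E|X|^r<\infty$, then $J(y)=O(R^{-r}\log R)$.*

*Proof.* Let $\bar\mu=\mathbf P(|X|>\gamma R)$. Splitting a path at a long step gives
$$J(y)\le\sum_{0\le j,k\le R^2}\ \sum_z\ \sum_{|v|>\gamma R}g_j(x,z)\,\mu(v)\,g_k(z+v,y).\tag{5}$$
Cutting a path in half and applying (C1) to one half gives
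$$g_j(x,z)\le C(j+1)^{-d/2}s_{\lfloor j/2\rfloor}(x),\qquad g_k(z,y)\le C(k+1)^{-d/2}s'_{\lfloor k/2\rfloor}(y).\tag{6}$$

*Moment conditions.* In (5), apply (6) to the factor with the larger time index, and sum the other factor over $z$. Using Lemma 1(a) for $x$ and (C3) for $y$, and shifting the indices by one, we get
$$J(y)\le C\bar\mu\sum_{1\le j,k\le2R^2}j^{-p/2}(j+k)^{-d/2}\min\{1,(1+\delta(y))k^{-1/2}\}.\tag{7}$$
Put $\Phi(a)=\bar\mu\sum_{1\le j\le2R^2}j^{-a/2}$. Summing (7) over $k$ gives
$$J(y)\le C(1+\delta(y))\,\Phi(p+d-1)\ \ \text{if }d\ge2,\qquad J(y)\le C\,\Phi(p+d-2)\ \ \text{if }d\ge3.\tag{8}$$
For $a\ge2$ we have $\Phi(a)\le C\bar\mu\log R$, which proves (b). If moreover $\mathbf E|X|^a<\infty$, then $\Phi(a)=o(R^{-a})$: the sum is bounded when $a>2$, and (M0) absorbs the logarithm when $a=2$. This proves the first case of (a).

*Condition (L).* The sum $\sum_{|v|>\gamma R}\mu(v)g_k(z+v,y)$ is bounded by each of
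$$CR^{-d-\max(p,2)}\,s'_k(y)\qquad\text{and}\qquad o(R^{-\alpha})\,(k+1)^{-d/2}s'_{\lfloor k/2\rfloor}(y).$$
The first bound comes from (L), and the second from (6) and (M0). Take their geometric mean with weights $1-\theta$ and $\theta$, where $\theta=1/(2d)$, and use (C3). The result is
$$o(R^{1/2-d-\beta})\,(1+\delta(y))\,(k+1)^{-3/4},\qquad\text{where }\beta=(1-\theta)\max(p,2)+\theta\alpha.$$
Insert this in (5). The sum over $k$ contributes a factor $CR^{1/2}$. Since $\beta>2$ and $\beta\ge p$, the sum over $j$ and $z$ contributes $CR^{\beta-p}$, by Lemma 1(b). This completes (a). ∎

## 6. Lower bounds for $V'$ and proof of the theorem

**Lemma 6.** *Assume (H5). For all sufficiently large $|y|$:*

*(a) $V'(y)\ge c$.*

*(b) If $K$ is $C^2$, then $V'(y)\ge c\,(1+\delta(y))|y|^{p-1}$.*

*(c) If $q'>q_\sigma$ and $\mathbf E|X|^{q'}<\infty$, then $V'(y)\ge c|y|^{p-q'}$ for $y/|y|$ in a neighbourhood of $\sigma$.*

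*Proof.* (a) Erase the loops from a path given by (H5), and reverse it. Up to translation, only finitely many paths arise. So the reversed walk moves within $K$ from $y$ to some $y+w$ with probability at least $c$, where $w$ lies in a fixed finite subset of $K$. This increases the depth by at least $\delta(w)\ge c$.

Repeat this a bounded number of times and use that $V'$ is harmonic. For each fixed $b$ and all large $|y|$, we obtain $\tilde y\in K\cap\Lambda$ with
$$|\tilde y-y|\le C_b,\qquad\delta(\tilde y)\ge\delta(y)+b,\qquad V'(y)\ge c_bV'(\tilde y).$$
With (1), this proves (a). It also lets us assume in (b) and (c) that $\delta(y)$ exceeds any given constant. By (2), it then suffices to bound from below the probability of reaching depth of order $|y|$.

(b) We use Hopf's barrier. Let $L=\kappa|y|$, with $\kappa>0$ small. If $\delta(y)\ge L/2$, use (1). Otherwise, since $K$ is a $C^2$ cone, it contains the ball $B(o,L)$ tangent to $\partial K$ at the point nearest to $y$. Then $|y-o|=L-\delta(y)$.

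Let $f(\xi)=e^{-3d|\xi|^2}-e^{-3d}$. Then $\Delta f\ge c$ on the shell $\frac12\le|\xi|\le1$. By Taylor's formula,
$$L^2\,\mathbf E[f(\xi-X/L)-f(\xi)]\to\tfrac12\Delta f(\xi)$$
uniformly in $\xi$ as $L\to\infty$, because the remainder is at most $C\,\mathbf E\min\{|X|^2,|X|^3/L\}$. So for large $L$ the process $f((y+S'_n-o)/L)$, stopped when its argument leaves the open shell, is a bounded submartingale.

We have $f\le1$ everywhere and $f\le0$ for $|\xi|\ge1$. Hence the walk comes within $L/2$ of $o$ before leaving $B(o,L)$ with probability at least
$$f\big((y-o)/L\big)\ge c\,\delta(y)/L.$$
Its depth is then at least $L/2$, so (2) gives $V'(y)\ge c\,\delta(y)L^{p-1}$.

(c) The open convex cones $\Gamma=\{w:\operatorname{dist}(w,K_\sigma^c)>\varepsilon|w|\}$ increase to $K_\sigma$ as $\varepsilon\downarrow0$. Their exponents $p_\Gamma$ tend to $q_\sigma$. Indeed, $p_\Gamma(p_\Gamma+d-2)$ is the first Dirichlet eigenvalue of the spherical section, which is an infimum over compactly supported test functions. Fix $\varepsilon$ so that $p_\Gamma\le q'$. Then (M0) holds for $\Gamma$.

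The open sets $\{w:\sigma+tw\in K\}$ increase as $t\downarrow0$, and they cover the compact set of unit vectors of $\overline\Gamma$. So there is $\kappa>0$ with $\sigma+\kappa w\in K$ for all these unit vectors $w$. By compactness this stays true when $\sigma$ is moved slightly. Convexity and scaling now give
$$z+\big(\Gamma\cap B(0,\kappa|z|)\big)\subset K\qquad\text{for }z\in K\text{ with }z/|z|\text{ near }\sigma.\tag{9}$$

Fix $a\in\Gamma\cap\Lambda$ at which the function $V'$ of the cone $\Gamma$ is positive. Fix also a closed ball $D$ whose points have depth at least $1$ in $\Gamma$. Sum (D3) for $\Gamma$, at time $\lfloor t^2\rfloor$, over the lattice points of $tD$. For large $t$, this shows that $a+S'$ reaches depth $t$ in $\Gamma$ before leaving $\Gamma$ with probability at least $ct^{-p_\Gamma}$.

By Lemma 1(c) for $\Gamma$, the walk moves farther than $Mt$ before leaving $\Gamma$ with probability at most $C(Mt)^{-p_\Gamma}$. Fix $M$ large. Then, with probability at least $\frac c2t^{-p_\Gamma}$, it reaches depth $t$ without leaving $\Gamma$ and without moving farther than $Mt$.

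We may assume $\delta(y)>|a|$, so that $z=y-a\in K$. Take $t=\kappa|y|/(2M+2)$. By (9), on the event above $y+S'=z+(a+S')$ reaches depth $t$ in $K$ before leaving $K$. So (2) gives $V'(y)\ge ct^{p-p_\Gamma}\ge c|y|^{p-q'}$. ∎

**Proof of the Theorem.** By Lemma 6(a), or by (1) if $d=1$, we have $W'(y)\le CV'(y)$ for large $|y|$. So $(*)$ follows from Proposition 4 once we show that $J=o(N)$.

- *Case (ii).* Lemma 6(b) gives $N(y)\ge c(1+\delta(y))R^{1-p-d}$. Apply Lemma 5(a).
- *Case (i), $d=2$.* Here $K$ is $C^2$ and $q=1$, so case (ii) applies.
- *Case (i), $d\ge3$.* Passing to subsequences, we may assume $y/|y|\to\sigma$. Choose $q'>q$ with $p+q'+d-2<r$. Lemma 6(c), or (1) if $\sigma\in K$, gives $N(y)\ge cR^{-(p+q'+d-2)}$. Apply Lemma 5(b).
- *The case $d=1$.* Here $p=1$ and $N(y)\ge c$, while (7) gives $J(y)\le C\bar\mu R^2\to0$.

It remains to prove uniqueness. We give the standard argument in full, since the killed walk need not be irreducible. Let $P$ be its transition operator, and let $h\ge0$ be harmonic. The Green function is finite by Proposition 3. Put
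$$h_k=\min\{h,\ G(h\mathbf 1_{B(0,k)})\},\qquad\nu_k=h_k-Ph_k.$$
As a minimum of two superharmonic functions, $h_k$ is superharmonic, so $\nu_k\ge0$. Since $h_k$ lies below a finite potential, $P^nh_k\to0$ as $n\to\infty$, and hence $h_k=G\nu_k$. Since $h\mathbf 1_{B(0,k)}\le h_k\le h$, dominated convergence gives $\nu_k\to0$ pointwise.

Fix $x_0$ with $V(x_0)>0$, and let $\lambda=V(x)/V(x_0)$. For $\varepsilon>0$, $(*)$ gives $|G(x,y)-\lambda G(x_0,y)|\le\varepsilon G(x_0,y)$ for all but finitely many $y$. Summing against $\nu_k$ and letting $k\to\infty$ yields
$$|h(x)-\lambda h(x_0)|\le\varepsilon h(x_0).$$
As $\varepsilon$ and $x$ are arbitrary, $h$ is a multiple of $V$. ∎

## 7. The other asymptotic formulas of [DRTW]

This section is not needed for the Theorem.

**The interior** ([DRTW, Theorem 1]). If $\delta(y)\ge\varepsilon R$, then $V'(y)\sim u(y)\asymp R^p$, without (H5). So Proposition 4 gives
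$$G(x,y)=(c_1V(x)+o(1))\,u(y)R^{2-d-2p}\tag{10}$$
as soon as $J(y)=o(R^{2-d-p})$. This holds in each of the following cases.

- Condition (L) holds. Use Lemma 5(a).
- $d\ge3$ and $\mathbf E|X|^{p+d-2}<\infty$. Use (8).
- $d=2$ and $\mathbf E|X|^p\log(1+|X|)<\infty$, which is automatic for $p\le2$. Here (7) gives $J(y)\le C\bar\mu\log R\sum_{j\le2R^2}j^{-p/2}=o(R^{-p})$.

If $\mathbf E|X|^r<\infty$ for some $r>p+d-2$, the last two bounds gain a power of $R$. By (D1) and (1), formula (10) then holds for $\delta(y)\ge R^{1-\rho}$, with $\rho>0$ small.

For $d=2$ and $p>2$, the logarithm is missing from [DRTW, Theorem 1(a)], but it cannot be dropped. Indeed, for $\delta(y)\ge\varepsilon R$ we have
$$G(x,y)\ge\mu(y-x)G(y,y)\ge c\,\mu(y-x)\log R.$$
Masses $\mu(y_k-x)\asymp k^{-2}|y_k|^{-p}$ with $\log|y_k|\ge k^3$ are compatible with $\mathbf E|X|^p<\infty$, and they violate (10).

**The boundary** ([DRTW, Theorem 3, first part]). Assume (H5) and $y/|y|\to\sigma\in\partial K$. The proof of $(*)$ in case (i) then needs only $r>p+q_\sigma+d-2$.

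Let $K_\rho=\{z\in K:\delta(z)\ge b|z|^{1-\rho}\}$, where $b>0$ and $0<\rho<\rho_0$. Let $H$ be the first time $n\ge1$ at which $y+S'_n\in K_\rho$. We claim that
$$V'(y)\sim\mathbf E[u(y+S'_H);\ H<\tau'_y].$$
This turns $(*)$ into the formula of [DRTW], in which the power of $|y|$ in the denominator should read $2p+d-2$.

Off $K_\rho$ we have $V'(z)\le\varepsilon|z|^p+C_\varepsilon$, by (1). Also $\mathbf E[|S'_n|^p;\tau'_y>n]$ is bounded in $n$, by Lemmas 1 and 2. Hence $\mathbf E[V'(y+S'_n);n<H\wedge\tau'_y]\to0$, and optional stopping gives
$$V'(y)=\mathbf E[V'(y+S'_H);\ H<\tau'_y].$$
On $K_\rho$ we have $V'\sim u$ at infinity. A fixed bounded set is reached with probability at most $\pi'_{R/2}(y)=o(V'(y))$. This proves the claim.

**Refinements not treated here.** For $C^2$ cones, [DRTW, Theorem 3] expresses the boundary factor through a function of $\sigma$ and $\delta(y)$; we leave it as $V'(y)$. For half-spaces, [DRTW, Theorem 2] lets $x$ grow with $y$; we keep $x$ fixed. Our proof of the Theorem uses neither refinement.
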